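\documentclass[twocolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Every Even Universality Class Occurs in Triadic Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The route to chaos in triadic percolation is classified by the order $z$ of the maximum of a one-dimensional map. We determine which orders the model can produce, and at what cost in regulator heterogeneity. If the negative regulator degrees are a mixture of $m$ Poisson laws, then $z\le 2m$ and the topological entropy is at most $\ln 2m$. Both bounds are sharp. The order $2m$ is attained by the Gauss quadrature of a renewal measure built from the positive regulators, and the resulting map is unimodal. With Poisson positive and mixed Poisson negative regulators, a network with bond threshold $y_c$ supports the even order $z$ if and only if $z<2/y_c$. Two classes of positive regulators remove this restriction. For every supercritical structural network with finite degree variance and every even $z$, we construct regulators that give a complete, monotone period-doubling cascade with the Feigenbaum constants of order $z$. Along this cascade the superstable law $\gamma=1/z$ holds without a genericity assumption. More generally, every real polynomial of degree at most $2m$ is a scaling limit of the model with $m$ classes.
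\end{abstract}

\maketitle

\section{Introduction}

Percolation describes how a giant component appears when the links of a network are occupied at random \cite{Stauffer,NSW}. In triadic percolation, the nodes of the giant component in turn switch links on and off through signed regulatory interactions \cite{Sun2023}. The size of the giant component then evolves under a one-dimensional map, and it can be stationary, periodic or chaotic. For Poisson regulators this map has a quadratic maximum, which places the route to chaos in the logistic class \cite{Sun2023,Feigenbaum}. The same class has been found on hypergraphs \cite{Sun2024}, in the one-dimensional reductions of multilayer models \cite{Multilayer}, and in feedback percolation, where other classes and multimodal maps were raised as an open direction \cite{Jang}.

The closest earlier work is that of Aghaei, Saberi, Kantz and Kurths \cite{Aghaei}. Assuming that superstable cycles unfold transversally, they showed that a preimage of the maximum moves as $|\Delta p|^{\gamma}$ with $\gamma=1/z$, where $z$ is the order of the maximum. They also wrote down the derivative conditions that $z>2$ imposes on the activation kernel. Their quartic examples, however, modify the activation rule and are monotone, so they have no cascade. An interior maximum with $z>2$ was left as a possibility in principle. The difficulty is that the kernel is built from probability generating functions, whose coefficients must be nonnegative.

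Here we solve this realization problem within the original model. We first rewrite the derivative conditions as a moment problem. This gives a sharp bound on $z$, the unique ensemble that attains it, and an exact criterion for the structural networks that support it (Theorems 1--3). We then show that the percolation threshold amplifies small variations of the kernel. This turns a flat maximum into an arbitrary polynomial map (Theorem 4), and in particular into a full cascade of order $z$ (Theorem 5). As in Ref.~\cite{Aghaei}, all statements concern the mean-field map.

Several of our tools are known. Zero counting for exponential sums and extremal properties of Gauss quadrature are classical \cite{Szego,KarlinStudden}, and Polyanskiy and Wu used quadrature to build very flat Gaussian mixtures \cite{PolyanskiyWu}. Obtaining arbitrary dynamics by rescaling near a high-order degeneracy is an idea from the theory of universal maps \cite{Turaev}. Theorem 5 applies the transversality theorem of Levin, Shen and van Strien \cite{LSvS} and the renormalization theory of Lyubich \cite{Lyubich}.

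\section{Method}

\paragraph*{Network structure.}
The structural network is a configuration model with generating functions $G_0$ and $G_1=G_0'/\langle k\rangle$. Throughout, we assume
\begin{equation}
1<G_1'(1)<\infty ,
\label{eq:assume}
\end{equation}
so that the degree variance is finite and the bond threshold $y_c=1/G_1'(1)$ lies in $(0,1)$. If links are active with probability $y$, the giant component has size $\Psi(y)=1-G_0(1-yS)$, where $S$ is the largest solution of $S=1-G_1(1-yS)$. The function $\Psi$ is continuous and vanishes for $y\le y_c$. Above the threshold, $\sigma=yS$ parametrizes the curve $R=\Psi(y)$ as
\begin{equation}
R=1-G_0(1-\sigma),\qquad y=1/B(\sigma),
\label{eq:param}
\end{equation}
where
\begin{equation}
B(\sigma)=\frac{1-G_1(1-\sigma)}{\sigma}=\sum_{k\ge0}T_k(1-\sigma)^k
\label{eq:B}
\end{equation}
and $T_k$ is the probability that the excess degree exceeds $k$. Since $\sum_kT_k=G_1'(1)>1$, we have $T_1>0$ and $B'<0$. Hence $\Psi$ is analytic on $(y_c,1)$, with $\Psi'>0$.

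\paragraph*{Dynamics and mean-field map.}
Active nodes are those of the giant component. A link with at least one active positive regulator and no active negative regulator is switched on with probability $p$. All other links are off. Let $G_0^\pm$ generate the numbers of regulators of a link. The active fraction obeys $R^{(t)}=H_p(R^{(t-1)})$, with \cite{Sun2023,Aghaei}
\begin{equation}
\begin{aligned}
H_p(R)&=\Psi\bigl(p\,\Phi(R)\bigr),\\
\Phi(R)&=G_0^-(1-R)\bigl[1-G_0^+(1-R)\bigr].
\end{aligned}
\label{eq:map}
\end{equation}
We call a critical point $R_*\in(0,1)$ \emph{percolating} if $H_p(R_*)>0$. Its \emph{order} $z$ is that of the first nonvanishing derivative. Because $\Psi'>0$, the order is the same for $H_p$ and for $\Phi$. By analyticity, a percolating maximum has even order.

\paragraph*{Regulator ensembles.}
We use mixed Poisson degrees. Fix a scale $\rho\in(0,1)$ and two probability laws $\mu,\nu$ on $[0,\infty)$, with $\nu\ne\delta_0$. Each link draws $\lambda^-$ from $\mu$ and, independently, $\lambda^+$ from $\nu$. It then receives Poisson numbers of regulators with means $\lambda^\pm/\rho$. Writing $\hat\mu(r)=\int e^{-\lambda r}d\mu$, we have
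\begin{equation}
\Phi(R)=\phi(R/\rho),\qquad \phi(r)=\hat\mu(r)\bigl[1-\hat\nu(r)\bigr].
\end{equation}
The ensemble has \emph{$m$ classes} if $\mu$ has $m$ atoms. Any point of $(0,1)$ can be moved to $r=1$ by the choice of $\rho$.

\paragraph*{Renewal form of the kernel.}
Let $U=\sum_{n\ge0}\nu^{*n}$ be the renewal measure of $\nu$. It is positive and has infinite support. Summing a geometric series gives, for $r>0$,
\begin{equation}
\phi=\frac{\hat\mu}{W},\qquad W(r)=\frac1{1-\hat\nu(r)}=\int e^{-\lambda r}\,dU .
\label{eq:renewal}
\end{equation}
The kernel is thus a ratio of two Laplace transforms. It is flat where $\mu$ imitates a multiple of $U$.

\subsection*{Theory: $m$ classes give $z\le 2m$}

\noindent\textbf{Theorem 1.} \emph{With at most $m$ classes, every equation $\Phi(R)=\ell>0$ has at most $2m$ solutions in $(0,1)$, counted with multiplicity. Consequently, every percolating critical point has order $z\le2m$, and the topological entropy of $H_p$ is at most $\ln 2m$. The same holds for arbitrary $G_0^+\not\equiv1$ if the number of negative regulators takes at most $m$ values.}

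\emph{Proof.} The solutions are zeros of $E=W-\hat\mu/\ell$, with the same multiplicities. Let $\lambda_j$ be the atoms of $\mu$, and put $L=\prod_j(d/dr+\lambda_j)^2$. This operator annihilates $\hat\mu$, so
\begin{equation}
LE=\int\prod_j(\lambda-\lambda_j)^2e^{-\lambda r}\,dU>0 .
\end{equation}
Each of its at most $2m$ first-order factors has the form $e^{-\lambda_jr}(d/dr)e^{\lambda_jr}$. By Rolle's theorem, such a factor lowers the number of zeros by at most one. Hence $E$ has at most $2m$ zeros. For the last statement, use $r=-\ln(1-R)$. Then $G_0^\pm(1-R)$ are the Laplace transforms of the degree laws themselves, and the same argument applies.

If the entropy is positive, Misiurewicz's theorem gives iterates $H_p^n$ with $s$-branch horseshoes such that $(\ln s)/n$ is arbitrarily close to the entropy \cite{ALM}. A horseshoe provides an interval of points with at least $s$ preimages under $H_p^n$. Choose such a point off the forward orbits of $0$ and $1$. All its iterated preimages lie in $(0,1)$. Since $\Psi$ is injective where it is positive, each of them has at most $2m$ preimages. Thus $s\le(2m)^n$. \hfill$\square$

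The case $m=1$ answers a question of Ref.~\cite{Aghaei}: regular negative regulation in Eq.~\eqref{eq:map} never gives $z>2$, whatever the positive regulators.

\subsection*{Theory: Gauss quadrature gives $z=2m$}

The measure $d\omega=e^{-\lambda}dU$ has finite moments of all orders. Let $P$ be its monic orthogonal polynomial of degree $m$, with zeros $0<\lambda_1<\dots<\lambda_m$, and let $\omega_j>0$ be the Gauss weights. We use three standard facts \cite{Szego,KarlinStudden}.

First, $\sum_j\omega_j\psi(\lambda_j)$ is the only $m$-point rule that equals $\int\psi\,d\omega$ for all polynomials $\psi$ of degree less than $2m$.

Second, let $N$ be the list of nodes, each taken twice. Hermite interpolation on $N$ gives, for smooth integrable $\psi$,
\begin{equation}
\int\psi\,d\omega-\sum_j\omega_j\psi(\lambda_j)=\int\psi[N,\lambda]\,P(\lambda)^2\,d\omega .
\label{eq:remainder}
\end{equation}
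Brackets denote divided differences. One of order $k$ equals $\psi^{(k)}/k!$ at an intermediate point.

Third, the map
\begin{equation}
(\lambda_j,\omega_j)_{j\le m}\longmapsto\Bigl(\sum_j\omega_j\lambda_j^k\Bigr)_{0\le k<2m}
\label{eq:moments}
\end{equation}
is a local analytic diffeomorphism. Its Jacobian is $\prod_j\omega_j$ times a confluent Vandermonde determinant.

We define the \emph{Gauss ensemble} by
\begin{equation}
\mu_G=\frac1Z\sum_{j=1}^m\omega_je^{\lambda_j}\delta_{\lambda_j},\qquad Z=\sum_{j=1}^m\omega_je^{\lambda_j}.
\label{eq:gauss}
\end{equation}

\noindent\textbf{Theorem 2.} \emph{For every $\nu$ and $m$, the kernel of the Gauss ensemble satisfies $\phi'>0$ on $(0,1)$ and $\phi'<0$ on $(1,\infty)$. At its maximum,}
\begin{equation}
\begin{aligned}
Z\phi(1+v)&=1-Av^{2m}+O(v^{2m+1}),\\
A&=\frac{\int P^2d\omega}{(2m)!\,W(1)}>0 .
\end{aligned}
\label{eq:flat}
\end{equation}
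\emph{No other law with $m$ classes has order $2m$ at $r=1$. Any law $\mu$ with order at least $2m$ at $r=1$ has $\phi(1)\le1/Z$.}

\emph{Proof.} For $v>-1$, put $g(\lambda)=e^{-v\lambda}$. By Eq.~\eqref{eq:renewal},
\begin{equation}
Z\phi(1+v)=\frac{\sum_j\omega_jg(\lambda_j)}{\int g\,d\omega}.
\label{eq:ratio}
\end{equation}
The rule is exact below degree $2m$, and its error on $\lambda^{2m}$ is $\int P^2d\omega$. Expanding in $v$ gives Eq.~\eqref{eq:flat}.

To prove unimodality, define $\bar\lambda\in[\lambda_1,\lambda_m]$ by requiring that the Gauss sum of $\psi=(\lambda-\bar\lambda)g$ vanish. Differentiating Eq.~\eqref{eq:ratio} and using Eq.~\eqref{eq:remainder}, we get
\begin{equation}
W\,\frac{\phi'}{\phi}=\int\psi\,d\omega=\int\psi[N,\lambda]P^2d\omega ,
\end{equation}
where the left side is evaluated at $1+v$. Let $N_j$ be $N$ with one copy of $\lambda_j$ removed. The Leibniz rule for divided differences gives, for any $j$,
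\begin{equation}
\psi[N,\lambda]=g[N_j,\lambda]+(\lambda_j-\bar\lambda)\,g[N,\lambda].
\end{equation}
For $v\neq0$, the difference $g[N_j,\lambda]$ has odd order and the sign of $-v$, while $g[N,\lambda]$ has even order and is positive. Choose $j=m$ if $v<0$ and $j=1$ if $v>0$. In both cases $\psi[N,\lambda]$ has the sign of $-v$, and so does $\phi'$.

Finally, suppose that some $\mu$ has order at least $2m$ at $r=1$, and put $\ell=\phi(1)$. Then $\ell^{-1}e^{-\lambda}d\mu$ and $d\omega$ have the same moments below degree $2m$. If $\mu$ has $m$ atoms, uniqueness of the Gauss rule gives $\mu=\mu_G$. In general, let $Q$ interpolate $e^\lambda$ on $N$. Then $Q\le e^\lambda$, so
\begin{equation}
\frac1\ell\ge\frac1\ell\int Qe^{-\lambda}d\mu=\int Q\,d\omega=Z .
\end{equation}
This completes the proof. \hfill$\square$

The maximum of the Gauss ensemble lies at $R_*=\rho$. It is percolating for some $p\le1$ exactly when $Zy_c<1$.

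\noindent\rule{\columnwidth}{0.4pt}
\textbf{Algorithm 1: Regulators of prescribed order.}\\
\emph{Input:} even order $z=2m$; positive law $\nu$; location $\rho$.\\
\emph{Output:} negative regulator degree distribution.
\begin{enumerate}
\item Compute the moments $(-1)^kW^{(k)}(1)$ for $0\le k<2m$.
\item Find the Gauss nodes $\lambda_j$ and weights $\omega_j$ of these moments, and form $Z$.
\item Give a fraction $\omega_je^{\lambda_j}/Z$ of the links a Poisson number of negative regulators with mean $\lambda_j/\rho$.
\end{enumerate}
\noindent\rule{\columnwidth}{0.4pt}

\subsection*{Theory: amplification near the threshold}

A flat kernel varies little, so it can drive chaos only if percolation amplifies its variations. For small $\rho$, define $y_\rho$ by $\Psi(y_\rho)=\rho$, and let
\begin{equation}
\eta=\frac{\rho}{y_\rho\Psi'(y_\rho)}
\end{equation}
be the inverse logarithmic gain.

\noindent\textbf{Lemma.} \emph{As $\rho\to0$, we have $y_\rho\to y_c$ and $\eta\to0$. There are constants $w_0,C>0$ such that, for all small $\rho$, the function $w\mapsto\Psi(y_\rho e^{\eta w})$ extends holomorphically to $|w|<w_0$ and satisfies}
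\begin{equation}
\bigl|\Psi(y_\rho e^{\eta w})/\rho-1-w\bigr|\le C|w|^2 .
\label{eq:amp}
\end{equation}

\emph{Proof.} Let $\sigma_0$ correspond to $\rho$ in Eq.~\eqref{eq:param}. Then $\rho\sim\langle k\rangle\sigma_0$ and $y_\rho\to y_c$. Put $\sigma=\sigma_0(1+\zeta)$ with complex $|\zeta|\le1/2$, so that $|1-\sigma|\le1-\sigma_0/2$. Define
\begin{equation}
X(\zeta)=\frac{1-G_0(1-\sigma)}{\rho}-1,\quad Y(\zeta)=\ln\frac{B(\sigma_0)}{B(\sigma)} .
\end{equation}
By Eq.~\eqref{eq:assume}, the series for $G_1$ and $B$ converge uniformly on $|1-\sigma|\le1$. Hence $X'\to1$ and $B(\sigma)\to G_1'(1)$, uniformly in $\zeta$.

Differentiating $\sigma B=1-G_1(1-\sigma)$ for real $\sigma$ gives
\begin{equation}
\begin{aligned}
-\sigma B'&=B-G_1'(1-\sigma),\\
(-\sigma^2B')'&=\sigma\,G_1''(1-\sigma)\ge0 .
\end{aligned}
\end{equation}
The first identity shows that $\sigma_0B'(\sigma_0)\to0$. Therefore $\eta=Y'(0)/X'(0)\to0$. The second shows that $|B'(\sigma_0/2)|\le4|B'(\sigma_0)|$. Since $-B'$ has nonnegative coefficients in $1-\sigma$, it follows that $|B'(\sigma)|\le4|B'(\sigma_0)|$ on the whole complex disk.

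Thus $w(\zeta)=Y(\zeta)/\eta$ satisfies $w(0)=0$, $w'(0)\to1$ and $|w'|\le5$ for small $\rho$. By Cauchy's estimates, it has a holomorphic inverse on a disk whose radius does not depend on $\rho$. On that disk $X$ is a uniformly bounded holomorphic function of $w$, with value $0$ and derivative $1$ at the origin. This gives Eq.~\eqref{eq:amp}. \hfill$\square$

\section{Results}

\subsection*{A quartic benchmark in closed form}

Take $m=2$ and $\nu=\delta_a$ with $a=\ln2$. In the variable $x=\lambda/a$, we have $\omega=\sum_{i\ge0}2^{-i}\delta_i$. Its normalized moments are $1,1,3,13,75$, and its orthogonal polynomial is $x^2-5x+2$. The nodes and the unnormalized class weights are
\begin{equation}
x_\pm=\frac{5\pm\sqrt{17}}2,\qquad w_\pm=\Bigl(1\mp\frac3{\sqrt{17}}\Bigr)2^{x_\pm},
\end{equation}
so $Z=w_-+w_+\approx8.77$. With $\rho=(\ln2)/10$, the kernel is
\begin{equation}
\Phi(R)=\frac{1-e^{-10R}}{Z}\sum_\pm w_\pm e^{-10x_\pm R}.
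\label{eq:quartic}
\end{equation}
All links have Poisson positive regulators with mean $10$. About $27\%$ of them have negative mean $4.38$, and the rest have negative mean $45.6$. By Theorem 2, $\Phi$ is unimodal and $Z\Phi=1-\frac23[10(R-\rho)]^4+\cdots$.

On a Poisson structural network with mean degree $30$, this quartic map has superstable cycles of every period. To see this, note that $30/Z>3$ and $1-e^{-2.7}>0.9$, so $H_1(\rho)>0.9$. For $R\ge0.9$ we have $\Phi(R)<e^{-3.9}<1/30$, so $H_1^2(\rho)=0$. At the smaller value $p=Zy_\rho$, the maximum is a fixed point. The kneading sequences at these two parameters are therefore the two extreme ones of the logistic family.

A continuous family of $C^1$ unimodal maps takes every admissible kneading sequence between those of its endpoints \cite{ColletEckmann}. The corner of $\Psi$ at $y_c$ is no obstacle. Choose $y_1>y_c$ with $\Psi(y_1)<y_c/10$, and modify $\Psi$ on $[0,y_1]$ to make it $C^1$ with positive derivative and $\Psi(0)=0$. Since $\Phi(R)\le10R$, the interval $[0,\Psi(y_1)]$ is invariant for both maps. It lies to the left of $\rho$ and contains every image on which they differ. No itinerary changes, and the claim follows.

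\subsection*{Which structural networks support order $z$}

Flatness costs height: by Theorem 2, a maximum of order $2m$ cannot exceed $1/Z$. We now find the best possible $Z$.

\noindent\textbf{Theorem 3.} \emph{(a) For Poisson positive regulators, $\nu=\delta_a$, we have $Z\ge m$, and $Z\to m$ as $a\to\infty$. Hence Poisson positive and mixed Poisson negative regulators can produce a percolating maximum of even order $z$ if and only if}
\begin{equation}
z<2/y_c .
\label{eq:criterion}
\end{equation}
\emph{(b) For every $m$ and every $y_c<1$, there is a law $\nu$ with two atoms such that $Zy_c<1$.}

\emph{Proof.} (a) Here $U=\sum_{i\ge0}\delta_{ai}$. Let $Q$ interpolate $e^\lambda$ on $N_m$. The remainder $e^\lambda-Q$ is a positive multiple of $P^2/(\lambda-\lambda_m)$, so $Q\ge e^\lambda$ for $\lambda\le\lambda_m$. For $\lambda>\lambda_m$, every term in the Newton form of $Q$ is positive. Therefore
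\begin{equation}
Z=\int Q\,d\omega\ge U([0,\lambda_m]).
\end{equation}
The polynomial $[\lambda-a(m-1)]\prod_{i=0}^{m-2}(\lambda-ai)^2$ has degree $2m-1$ and a positive integral against $\omega$. Its Gauss sum is then positive, which forces $\lambda_m>a(m-1)$. Hence $Z\ge m$.

For the limit, put $\theta=e^{-a}$ and $x=\lambda/a$. The orthogonal polynomial of $\sum_i\theta^i\delta_i$ is the Meixner polynomial \cite{Koekoek}
\begin{equation}
\sum_{k=0}^m\binom mk\binom xk\Bigl(1-\frac1\theta\Bigr)^k .
\end{equation}
After division by $(1-1/\theta)^m$, its coefficients differ from those of $\binom xm$ by $O(\theta)$. Its zeros are thus $x_j=j-1+O(\theta)$. Exactness and positivity of the rule give
\begin{equation}
\omega_j\binom{x_j}{j-1}^2\le\sum_i\theta^i\binom i{j-1}^2=\theta^{j-1}[1+O(\theta)].
\end{equation}
It follows that $\omega_je^{ax_j}\le[1+O(\theta)]e^{O(a\theta)}$, which tends to $1$. Hence $Z\to m$.

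If $z=2m<2/y_c$, a large $a$ gives $Zy_c<1$, and the Gauss ensemble has a percolating maximum of order $z$. Conversely, given such a maximum, take $\rho$ to be its location. Theorem 2 then gives $y_c<\phi(1)\le1/Z\le1/m$.

(b) Fix $0<q<1-y_c$ and take $\nu=q\delta_1+(1-q)\delta_\Lambda$. As $\Lambda\to\infty$, $W$ converges to $1/(1-qe^{-r})$ uniformly on a complex disk around $r=1$. The moments of $\omega$ therefore converge to those of $\omega_\infty=\sum_iq^ie^{-i}\delta_i$. By Eq.~\eqref{eq:moments}, the Gauss rules converge too. Applying Eq.~\eqref{eq:remainder} to $\omega_\infty$ with $\psi=e^\lambda$ gives
\begin{equation}
\lim_{\Lambda\to\infty}Z\le\int e^\lambda d\omega_\infty=\frac1{1-q}<\frac1{y_c}.
\end{equation}
Any large $\Lambda$ will do. \hfill$\square$

On a Poisson structural network with mean degree $c$, Eq.~\eqref{eq:criterion} reads $z<2c$.

\subsection*{Polynomial maps as scaling limits}

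We now fix the structural network, $m$ and $\nu$ with $Zy_c<1$. Theorem 3 shows that such a $\nu$ exists for every network and every $m$. Letting $\rho\to0$ makes the regulation dense and brings the dynamics close to the percolation threshold.

\noindent\textbf{Theorem 4.} \emph{Let $h(u)=\sum_{k=1}^{2m}h_ku^k$ be real, with $h_{2m}<0$. For every small $\rho$ there are a law $\mu$ with $m$ classes, an increasing analytic coordinate $R=\Theta(u)$ with $\Theta(0)=\rho$, and an increasing analytic parametrization $p=p(\tau)$ with the following properties. For $u$ and $\tau$ in any fixed bounded set and $\rho$ small enough, $0<p(\tau)<1$ and}
\begin{equation}
\Theta^{-1}\circ H_{p(\tau)}\circ\Theta\,(u)=\tau+F(u).
\label{eq:normal}
\end{equation}
\emph{The function $F$ does not depend on $\tau$, and $F\to h$ uniformly on compact subsets of $\mathbb C$ as $\rho\to0$. For $h=-u^{2m}$, the law is $\mu_G$.}

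\emph{Proof.} Perturb the nodes and weights in Eq.~\eqref{eq:gauss}; Eq.~\eqref{eq:ratio} remains valid. The first $2m$ Taylor coefficients of $\ln[Z\phi(1+v)]$ are an invertible triangular function of the moments in Eq.~\eqref{eq:moments}. By the inverse function theorem, for every small real vector $b=(b_1,\dots,b_{2m-1})$ there is a law with $m$ classes such that
\begin{multline}
\ln[Z_b\phi_b(1+v)]=\sum_{k=1}^{2m-1}b_kv^k-A_bv^{2m}\\
+O(v^{2m+1}).
\label{eq:unfold}
\end{multline}
The error is uniform on a fixed complex disk. Moreover $A_b=A+O(|b|)$ and $Z_b=Z+O(|b|)$, and $b=0$ gives $\mu_G$.

With $\eta$ from the Lemma, define $\epsilon$ and $b$ by
\begin{equation}
A\,\epsilon^{2m-1}=|h_{2m}|\,\eta,\qquad b_k=\eta\,\epsilon^{1-k}h_k .
\label{eq:scales}
\end{equation}
Then $\epsilon\to0$ and $b_k=O(\epsilon^{2m-k})=O(\epsilon)$, so this choice of $b$ is allowed. Set
\begin{equation}
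\Theta(u)=\Psi(y_\rho e^{\eta\epsilon u}),\qquad p(\tau)=Z_b\,y_\rho\,e^{\eta\epsilon\tau}.
\label{eq:chart}
\end{equation}
For bounded $\tau$, we have $p(\tau)\to Zy_c<1$. Substitution in Eq.~\eqref{eq:map} gives Eq.~\eqref{eq:normal} exactly, with
\begin{equation}
F(u)=\frac1{\eta\epsilon}\ln\bigl[Z_b\,\phi_b\bigl(\Theta(u)/\rho\bigr)\bigr].
\end{equation}
By the Lemma, $v=\Theta(u)/\rho-1=\epsilon u\,[1+O(\epsilon)]$ for bounded complex $u$. Inserting this in Eq.~\eqref{eq:unfold} and using Eq.~\eqref{eq:scales}, we obtain $F=h+O(\epsilon)$. \hfill$\square$

The reflection $u\to-u$ changes the sign of $h_{2m}$, and lower degrees are reached by letting $h_{2m}\to0$. Thus every real polynomial of degree at most $2m$ is a limit of rescaled triadic maps with $m$ classes. By the Weierstrass theorem, every $C^k$ interval map can be approximated in $C^k$ once $m$ is large enough.

The entropy bound of Theorem 1 is also attained. Take $\tau+h(u)=-2\cos(2m\arccos u)$, a polynomial with $2m$ laps in $[-1,1]$, each mapped onto $[-2,2]$. For small $\rho$, the map $\tau+F$ still sends each lap over $[-1,1]$. It therefore has a horseshoe with $2m$ branches, and the entropy of $H_p$ equals $\ln2m$.

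\subsection*{Period doubling, Feigenbaum scaling, and $\gamma=1/z$}

We need two results from holomorphic dynamics.

\emph{Transversality} (Ref.~\cite{LSvS}, Sec.~2). Let $D,V\subset\mathbb C$ be bounded open sets with $0\in D$, and suppose that $V$ contains the disk $|x|<\operatorname{diam}D$. Let $f:D\to V$ be real and holomorphic, and let it restrict to an unbranched covering $D\setminus\{0\}\to V\setminus\{0\}$. Then the kneading sequence of $f+c$ is monotone in $c\in D\cap\mathbb R$. If $0$ has a periodic orbit in $D$ of minimal period $q$, then $\partial_c(f+c)^q(0)\ne0$.

\emph{Universality} (Ref.~\cite{Lyubich}, Secs.~1.2 and 4). Consider polynomial-like maps with a single critical point, of even order $z$. The hybrid class $\mathcal H$ of the period-doubling limit $x^z+c_\infty$ is a complex submanifold of codimension one, and the family $x^z+c$ crosses it transversally. Renormalizations of maps in $\mathcal H$ converge to a fixed point, whose spatial scaling factor we call $\alpha_z$. Let a real analytic family cross $\mathcal H$ transversally. For large $n$ it meets the hybrid class of the $n$th superstable map of the cascade at exactly one nearby parameter. The distance of that parameter from the crossing is asymptotic to a positive constant times $\delta_z^{-n}$, where $\delta_z$ does not depend on the family. Reference~\cite{Lyubich} gives the proofs for $z=2$ and states their extension to all even orders in its Sec.~1.5; see also Ref.~\cite{AvilaLyubich}. We use this result only in part (iii) below.

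\noindent\textbf{Theorem 5.} \emph{Let $z=2m$ and $Zy_c<1$. For the Gauss ensemble with sufficiently small $\rho$, there is an interval $I\subset(0,1)$ of values of $p$ on which the following hold.}

\emph{(i) The kneading sequence of $H_p$ runs monotonically through all those of the $z$-logistic family, from the superstable fixed point to the fully chaotic map. Each superstable itinerary occurs exactly once.}

\emph{(ii) At every superstable parameter $p_*\in I$, of any period $q$, we have $\partial_pH_p^q(\rho)\neq0$. On one side of $p_*$, the two solutions of $H_p^q(R)=\rho$ near $\rho$ satisfy $|R-\rho|\sim C|p-p_*|^{1/z}$ for some $C>0$.}

\emph{(iii) The superstable parameters $p_n$ of the period-doubling cascade converge to some $p_\infty\in I$, and}
\begin{equation}
\frac{p_n-p_{n-1}}{p_{n+1}-p_n}\to\delta_z,\qquad
\frac{H_{p_\infty}^{2^n}(\rho)-\rho}{H_{p_\infty}^{2^{n+1}}(\rho)-\rho}\to-\alpha_z .
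\end{equation}

\emph{Proof.} Apply Theorem 4 with $h=-u^z$. By Eqs.~\eqref{eq:flat} and \eqref{eq:scales}, $F(u)=-u^z+O(u^{z+1})$ at the origin, so the order is exactly $z$ for every $\rho$. Put $f(x)=-F(-x)$ and $c=-\tau$. Then $\tau+F$ is conjugate to $f+c$, and $f\to x^z$ on compact sets.

Let $V=\{|x|<4^z\}$ and $D=f^{-1}(V)\cap\{|x|<5\}$. For small $\rho$, Rouch\'e's theorem shows that $f:D\to V$ is proper of degree $z$. It also shows that $f'$ has exactly $z-1$ zeros in $|x|<5$, so all of them are at the origin. Furthermore, $D$ contains the disk $|x|\le3$, and $\operatorname{diam}D\le10<4^z$. The transversality theorem therefore applies, and $f+c$ is polynomial-like for $|c|<3$.

For $0\le\tau\le5/2$, the map $\tau-u^z$ has a simple fixed point in $(-3,-1]$. The second iterate of $0$ lies above this point at $\tau=0$ and below it at $\tau=5/2$, with equality only at $\tau=2^{1/(z-1)}$. For small $\rho$, the fixed point persists as a fixed point $\beta_\tau$ of $\tau+F$. The first parameter $\tau_1$ at which the second iterate equals $\beta_\tau$ tends to $2^{1/(z-1)}$. For $0\le\tau\le\tau_1$, the interval $[\beta_\tau,\tau]\subset(-3,3)$ is invariant. Let $I=p([0,\tau_1])$.

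The kneading sequences at the ends of $I$ are the two extreme ones, so all intermediate sequences occur \cite{ColletEckmann}. The transversality theorem gives monotonicity and makes each superstable parameter isolated. This proves (i). Since $\Theta$ does not depend on $p$, it also gives $\partial_pH_p^q(\rho)\ne0$.

The point $\rho$ is critical of order $z$ for all $p\in I$, and the other points of a superstable cycle are not critical. Hence
\begin{equation}
H_p^q(\rho+d)-\rho=s(p)-K(p,d)\,d^{\,z},
\label{eq:return}
\end{equation}
with $s$ and $K$ analytic, $s(p_*)=0$, $s'(p_*)\ne0$ and $K(p_*,0)\ne0$. Setting the right side to zero proves the rest of (ii).

For (iii), the holomorphic families $f+c$ converge to $x^z+c$, together with their $c$-derivatives, uniformly on $|x|\le5$. A transversal intersection with a codimension-one submanifold persists under such a perturbation. So for small $\rho$, the family $f+c$ crosses $\mathcal H$ transversally at a single parameter near $c_\infty$. By uniqueness and real symmetry, this parameter and the nearby superstable parameters are real. By (i), the latter correspond to the $p_n$. The universality theorem gives both limits in the variables $(\tau,u)$. They carry over to $(p,R)$ because Eq.~\eqref{eq:chart} is a smooth change of variables with nonzero derivatives. \hfill$\square$

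For these ensembles, part (ii) proves the transversality that Ref.~\cite{Aghaei} assumes, and it does so for all periods at once. Equation~\eqref{eq:return} also shows which point carries the exponent $\gamma=1/z$: it is the preimage of the maximum. The nearby point of the attracting cycle solves $d=s(p)-Kd^{\,z}$ and moves linearly in $p-p_*$.

\section{Conclusion}

The orders of percolating maxima in triadic percolation are exactly the even integers. Each of them occurs, with a full period-doubling cascade, on every structural network that satisfies Eq.~\eqref{eq:assume}. In mixed Poisson ensembles, $z/2$ classes of negative regulation are necessary and sufficient. The same $m$ classes that give order $2m$ also give entropy $\ln2m$ and all polynomial maps of degree at most $2m$ as scaling limits. The logistic class is therefore a property of the regulator statistics studied so far, and it is not forced by the activation rule.

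The results have three limits. Theorems 4 and 5 require small $\rho$, and we give no explicit bound on how small; for the benchmark of Eq.~\eqref{eq:quartic} we prove that all kneading sequences occur, but not the Feigenbaum ratio. Networks with $y_c=0$ are not covered, because the proof of the Lemma uses a positive threshold. Finally, the windows in $p$ and $R$ shrink as $\rho\to0$, and the threshold will also amplify finite-size fluctuations. How large a network must be to resolve a given number of doublings remains open.

\end{document}
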